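\documentclass[oneside,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\is}[2]{\langle #1,#2\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Sums of recursions with arbitrary tails]{A universal limit theorem for sums of stochastic recursions and of mixing sequences with arbitrary tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n=\Phi_n(X_{n-1})$ be a recursion on $\R^d$ driven by i.i.d.\ random maps which contract in the mean of some positive order. We determine the limit behavior of $S_n=X_1+\dots+X_n$ without prescribing the tails of the input or of the stationary law. A finite moment of any positive order suffices. Unless some projection of $S_n$ stays tight after centering, there is a single infinitely divisible law whose $n$-th convolution power approximates the law of $S_n$ within $O(n^{-\delta})$, uniformly over convex polyhedra with a given number of faces. The same holds for every stationary sequence with a finite moment of positive order whose strong mixing coefficients decay faster than any power. Thus the classical limit theory for independent summands, necessary conditions included, carries over to all these sequences. For recursions we deduce the central limit theorem from a second moment and stable limits from regular variation of the stationary law. For $X_n=A_nX_{n-1}+B_n$ with a dominating input we find the exact condition for attraction to a stable law.
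\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(\Phi_n)$ be i.i.d.\ random measurable maps of the Euclidean space $\R^d$. They generate the Markov chain
\begin{equation}\label{rec}
X_0^x=x,\qquad X_n^x=\Phi_n(X_{n-1}^x).
\end{equation}
The model case is the affine recursion
\begin{equation}\label{aff}
X_n^x=A_nX_{n-1}^x+B_n,
\end{equation}
with i.i.d.\ pairs $(A_n,B_n)$ consisting of a matrix and a vector. Buraczewski, Damek and Mirek \cite{BDM} treated, more generally, maps $\Phi_n(x)=\Phi(A_nx,B_n(x))$ with $\Phi$ positively homogeneous. Of their hypotheses we retain only the following: for some $\gamma,\gamma'>0$ and $\rho<1$,
\begin{equation}\label{geom}
\E|X_n^x-X_n^y|^\gamma\le C\rho^n|x-y|^\gamma\quad(n\ge1,\ x,y\in\R^d),\qquad \E|X_1^0|^{\gamma'}<\infty .
\end{equation}
The exponents may be arbitrarily small. For \eqref{aff} it is enough that the top Lyapunov exponent is negative and that $\|A_1\|$ and $|B_1|$ have a moment of some positive order. Under \eqref{geom} there is a unique stationary law $\nu$, and it has a moment of positive order \cite[Section 2]{BDM}. We write $X$ for a vector with law $\nu$.

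\medskip

It is proved in \cite{BDM} that the Birkhoff sums $S_n^x=\sum_{k=1}^nX_k^x$ are attracted to an $\alpha$-stable law when, among other conditions, the input is regularly varying with index $\alpha<2$ and $\gamma>\alpha$. For independent summands much more is known. The theory of \cite{GK,MS} describes all limit laws, for all normalizations, by conditions that are necessary as well as sufficient. Our aim is to obtain this whole theory under \eqref{geom} alone.

The Markov property turns out to be irrelevant, so we state the main result for a larger class. Call a stationary sequence $(Y_k)_{k\in\Z}$ in $\R^d$ \emph{rapidly decorrelating} if there are numbers $\theta(m)$, with $\theta(m)=O(m^{-p})$ for every $p$, such that
\begin{equation}\label{dep}
\E\Big|\E\big[F(Y_m,\dots,Y_{m+r-1})\,\big|\,Y_0,Y_{-1},\dots\big]-\E F(Y_m,\dots,Y_{m+r-1})\Big|\le r\,\theta(m)
\end{equation}
for all $m,r\ge1$ and all $F:(\R^d)^r\to[-1,1]$ that are $1$-Lipschitz in each argument. This is a weak dependence condition in the style of \cite{DL}. It holds whenever the strong mixing coefficients decay faster than any power. It also holds for the stationary version of \eqref{rec}, which need not be strongly mixing \cite{An}.

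Put $S_n=Y_1+\dots+Y_n$. A vector $u\ne0$ is \emph{degenerate} if the sequence $\is u{S_n}-nc$ is tight for some $c\in\R$. Let $\mathcal P_N$ be the family of intersections of at most $N$ half-spaces, open or closed.

\begin{thm}\label{thm:main}
Let $(Y_k)$ be rapidly decorrelating, with $\E|Y_0|^\eps<\infty$ for some $\eps\in(0,1]$ and with no degenerate vector. Then there is an infinitely divisible law on $\R^d$ with the following property. If $T_n$ is the sum of $n$ independent vectors with this law, then
$$
\sup_{P\in\mathcal P_N}\big|\P[S_n\in P]-\P[T_n\in P]\big|\le C_N\,n^{-\delta}\qquad\text{for all } n,N\ge1 .
$$
The exponent $\delta>0$ depends only on $\eps$.
\end{thm}

The approximating law does not depend on $n$, and no centering or scaling appears. The family $\mathcal P_N$ is invariant under affine maps, and so every normalization is covered.

\begin{cor}\label{cor:main}
Under the assumptions of Theorem \ref{thm:main}:
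\begin{itemize}
\item[(a)] For arbitrary matrices $G_n$ and vectors $d_n$, and along any subsequence, $G_nS_n-d_n$ converges in law if and only if $G_nT_n-d_n$ does, and the limits agree. In particular, $S_n$ is attracted to a normal, stable or operator stable law exactly when $T_1$ belongs to its domain of attraction.
\item[(b)] If $d=1$ and $(S_n-d_n)/\sqrt n$ is tight along some subsequence, then for some $c$ the whole sequence $(S_n-nc)/\sqrt n$ converges to a nonconstant normal law.
\end{itemize}
\end{cor}

\begin{rem}
The degenerate vectors, together with $0$, form a subspace. The theorem applies to the orthogonal projection of $(Y_k)$ onto any complement of it. Our $\delta$ is of order $\eps^2$, and we make no attempt to optimize it.
\end{rem}

Stable limits for recursions were obtained in \cite{BDG,BDM,GGL,Mi} by the spectral method, and for general stationary sequences in \cite{BJMW,DH}. These works, and recent ones such as \cite{MMW}, prove or assume regular variation and use it to compute the limit. That step is delicate already for triangular $2\times2$ matrices \cite{DM}. For strongly mixing sequences, Ibragimov and Linnik \cite{IL} showed that the limit laws along the whole sequence are stable. Jakubowski \cite{J1,J2} studied approximation by independent summands under the name of asymptotic independent representations, and characterized convergence to a given stable law through large deviation probabilities.

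Reductions to independent summands without tail assumptions are known in the presence of special structure. For Harris chains one uses regeneration cycles, see \cite{Ch}. For Gibbs--Markov maps, where large values do not cluster, Gou\"ezel \cite{Go} characterized weak convergence of Birkhoff sums, completing \cite{AD}. For \emph{maxima} of strongly mixing sequences the corresponding object is the phantom distribution function \cite{DJL,OB}. To our knowledge, a statement like Theorem \ref{thm:main} for sums is new even for exponentially strongly mixing sequences and without the rate. It also extends to dependent summands Kolmogorov's theorem \cite{Ko} on uniform approximation by infinitely divisible laws; polyhedra are used in that problem in \cite{GZ}. Note that $T_1$ cannot be read off from the law of $Y_0$. Finite variance and fast strong mixing do not imply the central limit theorem \cite{He}.

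\medskip

For recursions the approximating law can be related to $\nu$. Let $X'$ be a copy of $X$, with $X$, $X'$ and $(\Phi_n)_{n\ge1}$ independent, and put
$$
W=\sum_{k\ge1}\big(X_k^X-X_k^{X'}\big),\qquad \chi(\xi)=\E\Big[\big(1-e^{i\is\xi X}\big)e^{i\is\xi W}\Big].
$$
We say that $X$ is regularly varying with index $\alpha$ if, for some $a_n\to\infty$, the measures $n\P[X/a_n\in\cdot\,]$ converge, on bounded continuous functions vanishing near $0$, to a nonzero measure homogeneous of degree $-\alpha$.

\begin{thm}\label{thm:rec}
Assume \eqref{geom} and let $x\in\R^d$.
\begin{itemize}
\item[(a)] Let $f:\R^d\to\R^{d'}$ satisfy $|f(y)-f(z)|\le C|y-z|(1+|y|+|z|)^p$ for some $p\ge0$. If the sums $\sum_{k=1}^nf(X_k^x)$ have no degenerate vector, the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:main} hold for them.
\item[(b)] If $\E|X|^2<\infty$, then $(S_n^x-n\E X)/\sqrt n$ converges to a normal law, possibly singular.
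\item[(c)] Let $0<\alpha<2$ and $\E|X|^s<\infty$ for all $s<\alpha$. There is $\eta>0$ such that, for every sequence $a_n\ge n^{1/\alpha-\eta}$ and locally uniformly in $\xi$,
$$\E e^{i\is\xi{S_n^x}/a_n}-e^{-n\chi(\xi/a_n)}\to0 .$$
\item[(d)] Let $X$ be regularly varying with index $\alpha\in(0,2)$ and norming sequence $a_n$. Suppose that $t^{-1}\Phi_1(ty)$ converges in law as $t\to\infty$, for every $y$. Then for suitable $d_n$, $a_n^{-1}S_n^x-d_n$ converges to an $\alpha$-stable law, possibly a point mass.
\end{itemize}
\end{thm}

Part (b) asks neither for contraction in mean square nor for more than two moments; compare \cite{Be,WW}. The function $\chi$ is modelled on the exponent found in \cite{BDG,BDM}. By (c), it decides the question of convergence whether or not anything is regularly varying. Part (d) contains the convergence statement of \cite{BDM}, with $\gamma>\alpha$ weakened to $\gamma>0$, and it does not matter what makes the tail heavy.

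Our last result gives the converse in the main example of \cite{BDM}.

\begin{thm}\label{thm:aff}
Let $0<\alpha<2$, and let the affine recursion \eqref{aff} satisfy \eqref{geom} with $\gamma>\alpha$. Put $Q=I+A_1+A_2A_1+\cdots$, and let $B$ be a copy of $B_1$ independent of $Q$. There exist $a_n\to\infty$ and $d_n$ such that $a_n^{-1}S_n^x-d_n$ converges to a nonconstant $\alpha$-stable law if and only if $QB$ is regularly varying with index $\alpha$. The normalization and the limit are then those of sums of independent copies of $QB$.
\end{thm}

To prove Theorem \ref{thm:main} we cut the time axis at points near which the sequence is quiet on all scales. The sums over the resulting blocks absorb all clustering and cancellation of large values. The cuts resemble regeneration times, but the blocks are dependent, and their absolute mixing rate is too weak to be used directly. The key is a relative estimate, Lemma \ref{lem:key}: however rare a block is, it seldom has a long neighbor. We then expand the characteristic function in the manner of Tikhomirov \cite{Ti}, and absorb the remaining covariances, scale by scale, into the L\'evy measure.

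\medskip

Constants $C$ may change from line to line. They never depend on $n$, on $\xi$ or on the scales $L$ and $m$. For complex variables we put $\Cov(F,F')=\E FF'-\E F\,\E F'$.

\section{Blocks and their tails}

In this section and the next, $(Y_k)$ is rapidly decorrelating and $\E|Y_0|^\eps<\infty$ with $0<\eps\le1$. We may take $\theta$ nonincreasing. Fix an integer $\beta\ge4000\,\eps^{-2}$ and put $b=\beta\eps$. The smallest such $\beta$ serves for Theorem \ref{thm:main}.

The blocks will be defined by thresholds, which are not Lipschitz functions. We therefore put $\widetilde Y_k=Y_k+U_k$, where the $U_k$ are i.i.d., uniform in the unit ball and independent of $(Y_k)$. Call a variable \emph{regular on} a finite interval $I\subset\Z$ if it equals $f\big((\widetilde Y_j)_{j\in I},(Y_j)_{j\in I}\big)$, where $f$ is Borel, $|f|\le1$, and $f$ is $1$-Lipschitz in each argument of the second group. The laws of $y+U_0$ and $y'+U_0$ are within $C|y-y'|$ in total variation. So averaging $f$ over the $U_j$ gives a function that is $C$-Lipschitz in each $Y_j$. Consequently, if $F$ is regular on $I$, $|F_-|\le1$, and $F_-$ depends only on $(Y_j,U_j)$ for $j\le\min I-m$, then \eqref{dep} gives
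\begin{equation}\label{cov}
|\Cov(F_-,F)|\le C|I|\,\theta(m).
\end{equation}

Say that the site $j$ \emph{covers} $k$ if $|\widetilde Y_j|>K(1+|j-k|)^\beta$. This has probability at most $CK^{-\eps}(1+|j-k|)^{-b}$. Fix $K\ge1$ so large that these bounds sum over $j$ to at most $1/2$. An integer $k$ is a \emph{cut} if no site covers it. It is an \emph{$m$-cut} if no site $j$ with $|j-k|\le m$ covers it. Clearly
\begin{equation}\label{mcut}
\P[k\text{ is an $m$-cut but not a cut}]\le Cm^{1-b}.
\end{equation}

\begin{lem}\label{lem:gap}
Let $I$ be an interval of $L$ integers and $m=\lceil\sqrt L\,\rceil$. Then $I$ contains no $m$-cut with probability $O(L^{-p})$ for every $p$, and it contains no cut with probability at most $CL^{-b/3}$.
\end{lem}

\begin{proof}
Take $s=\lfloor L/4m\rfloor$ points of $I$ spaced $4m$ apart. Each of them fails to be an $m$-cut with probability at most $1/2$. These events depend on windows of $2m+1$ sites, at distances at least $2m$ from each other. By \eqref{cov} they all occur with probability at most $2^{-s}+Csm\theta(2m)$. For the second claim add $CLm^{1-b}$, by \eqref{mcut}.
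\end{proof}

So the cuts are almost surely unbounded in both directions. If $k$ is a cut and $k^-$ is the preceding one, we call $(k^-,k]$ the \emph{block} of $k$ and put
$$
\ell_k=k-k^-,\qquad Z_k=\sum_{k^-<j\le k}Y_j .
$$
If $k$ is not a cut, its block is empty, $\ell_k=0$ and $Z_k=0$. The sequence $(Z_k,\ell_k)$ is stationary. No site covers a cut, so
\begin{equation}\label{size}
|Z_k|\le(K+1)\ell_k^{\beta+1},\qquad \P[\ell_k>L]\le CL^{-b/3}.
\end{equation}
Let $R_k$ be the sum of the $Y_j$ over $k_*<j\le k$, where $k_*$ is the last cut not exceeding $k$. In the same way $|R_k|\le C(k-k_*)^{\beta+1}$. Since $b/(3\beta+3)\ge\eps/6$, we get
\begin{equation}\label{cobound}
S_n=Z_1+\dots+Z_n+R_n-R_0,\qquad \E|Z_0|^{\eps/7}+\E|R_0|^{\eps/7}<\infty .
\end{equation}

\begin{lem}\label{lem:mix}
Let $F$ be a function of $(Z_k,\ell_k)_{-r<k\le0}$. Let $F'$ be a function of $(Z_j,\ell_j)$ and $(Z_{j'},\ell_{j'})$, where $m\le j\le j'\le2m$, which is $1$-Lipschitz in $Z_j$ and in $Z_{j'}$. If $|F|,|F'|\le1$, then $|\Cov(F,F')|\le Crm^{-b/3}$.
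\end{lem}

\begin{proof}
We may assume $m\ge4$. Put $m'=\lfloor m/4\rfloor$. Define $(Z_k,\ell_k)$ anew using $m'$-cuts in place of cuts, and set it equal to $(0,0)$ if there is no $m'$-cut in $[k-m',k)$. The new pair depends only on the sites in $[k-2m',k+m']$. By \eqref{mcut} and \eqref{size}, it differs from the old one with probability at most $Cm^{-b/3}$. After this replacement $F$ depends on sites up to $m/4$, and $F'/2$ is regular on an interval contained in $[m/2,9m/4]$. Now apply \eqref{cov}.
\end{proof}

From now on the letter $L$, with or without indices, denotes a power of two. For $\xi\in\R^d$ put
$$
g_k=\min\big(1,|\is\xi{Z_k}|\big),\qquad w_L(\xi)=|\xi|^2+\E[g_0^2;\,\ell_0\le L],\qquad w(\xi)=|\xi|^2+\E g_0^2 .
$$

\begin{lem}\label{lem:key}
For all $j\ne0$, $L$ and $\xi$,
$$
\E\big[g_0^2;\ \ell_0\le2L,\ \ell_j>L\big]\le CL^{-b/3}\,w_{2L}(\xi).
$$
\end{lem}

\begin{proof}
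We may assume $L\ge4$ and $\xi\neq0$. Fix $1\le l\le2L$, and let $D(h)$ be the distance of a site $h$ from $J=[-l,0]$. Let $E_m$ be the event that
\begin{itemize}
\item every integer strictly between $-l$ and $0$ is covered by a site in $J$, and
\item neither $-l$ nor $0$ is covered by a site $h$ with $D(h)\le m$.
\end{itemize}
These events decrease in $m$. A site outside $J$ that covers an inner point of $J$ also covers an endpoint. Hence $E_\infty=\bigcap_mE_m=\{\ell_0=l\}$. Put
$$
\Omega=(K+1)^2|\xi|^2(2L)^{2\beta+2},\qquad F=\min\big(1,\ \is\xi{Y_{-l+1}+\dots+Y_0}^2,\ \Omega\big),\qquad x_m=\E[F;E_m].
$$
By \eqref{size}, $F=g_0^2$ on $E_\infty$. The variable $F\1_{E_m}/\Omega$ is regular on $[-l-m,m]$. So for a site $h$ with $D(h)\ge2m$, on either side of $J$, and for any $t$ and $p$, \eqref{cov} gives
\begin{equation}\label{split}
\E\big[F;\,E_m,\ |\widetilde Y_h|>t\big]\le x_m\,\P[|\widetilde Y_0|>t]+C_p\,\Omega L\,D(h)^{-p}.
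\end{equation}

We first compare $x_m$ with $x_\infty$. On $E_{2m}\setminus E_\infty$ the event $E_m$ holds, and $|\widetilde Y_h|>K(1+D(h))^\beta$ for some $h$ with $D(h)>2m$. Summing \eqref{split} over such $h$ we obtain
$$
x_{2m}\le x_\infty+Cm^{1-b}x_m+C_p\,\Omega Lm^{-p}.
$$
Iterate this $p$ times and use $x_m\le\Omega$. For every $p$ and every power of two $m$ we get
\begin{equation}\label{closed}
x_m\le C_p\,x_\infty+C_p\,\Omega Lm^{-p}.
\end{equation}

Now suppose that $\ell_0=l$ and $\ell_j>L$. The interval $I=[j-L,j-1]$ contains no cut and lies on one side of $J$. Let $e$ be the endpoint of $J$ on that side, and let $m=\lceil\sqrt L\,\rceil$. By Lemma \ref{lem:gap}, outside an event of probability $O(L^{-p})$ the interval $I$ contains an $m$-cut $i$. This point is covered by a site $h$ with $|h-i|>m$. The site $h$ does not cover $e$, so it is closer to $i$ than to $e$. Therefore
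$$
D(h)=|h-e|>|h-i|>m .
$$
Let $m'$ be the largest power of two not exceeding $m/2$. Apply \eqref{split} with $m'$ and $t=K(1+|h-i|)^\beta$, and sum over $i\in I$ and over such $h$. Together with \eqref{closed} this yields, for every $p$,
$$
\E\big[g_0^2;\ \ell_0=l,\ \ell_j>L\big]\le CLm^{1-b}x_{m'}+C_p\Omega L^{-p}\le C_pL^{-b/3}\,\E[g_0^2;\ell_0=l]+C_p\Omega L^{-p}.
$$
Take $p\ge2\beta+3+b/3$ and sum over $l\le2L$.
\end{proof}

By the Cauchy--Schwarz inequality, Lemma \ref{lem:key} and \eqref{size}, we have for $j\neq0$
\begin{equation}\label{pair}
\begin{split}
\E\big[g_0g_j;\ L<\max(\ell_0,\ell_j)\le2L\big]&\le CL^{-b/6}w_{2L}(\xi),\\
\E\big[g_0;\ L<\ell_0\le2L\big]&\le CL^{-b/6}w_{2L}(\xi)^{1/2}.
\end{split}
\end{equation}

Put $V_k^L=Z_k\1_{\{\ell_k\le L\}}$ and define the quadratic forms
$$
q_L(\xi)=|\xi|^2+\E\is\xi{V_0^L}^2,\qquad c_j^L(\xi)=\Cov\big(\is\xi{V_0^L},\is\xi{V_j^L}\big),\qquad \Gamma_L=\sum_{j\in\Z}c_j^L .
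$$
Lemma \ref{lem:mix}, applied to linear functions truncated at the bound \eqref{size}, shows that
\begin{equation}\label{cj}
|c_j^L(\xi)|\le C|\xi|^2L^{2\beta+2}|j|^{-b/3},\qquad j\ne0 .
\end{equation}
Thus $\Gamma_L$ is well defined. Being an asymptotic variance, it is nonnegative.

\begin{lem}\label{lem:var}
Put $\Delta_L=(\Gamma_{2L}-\Gamma_L)-(q_{2L}-q_L)$. There is $C_0>0$ such that
$$
|\Delta_L|\le C_0L^{-1}q_{2L},\qquad \sum_j(1+|j|)\,|c_j^L|\le C_0\,q_L .
$$
If there is no degenerate vector, then $\Gamma_L\ge c_0q_L$ for some $c_0\in(0,1]$ and all large $L$.
\end{lem}

\begin{proof}
Replace $\xi$ by $t\xi$ in \eqref{pair} and let $t\to0$. This gives the same inequalities with $|\is\xi{Z_k}|$ and $q_{2L}$ in place of $g_k$ and $w_{2L}$. Hence
$$
|c_j^{2L}-c_j^L|\le CL^{-b/6}q_{2L}\quad(j\ne0),\qquad |c_0^{2L}-c_0^L-(q_{2L}-q_L)|\le CL^{-b/6}q_{2L}.
$$
Use the first bound for $|j|\le L^{b/15}$ and \eqref{cj} for larger $|j|$. Our choice of $\beta$ ensures $b/30\ge1$ and $\frac b{15}(\frac b3-2)\ge2\beta+3$. Therefore $\sum_j|j|\,|c_j^{2L}-c_j^L|\le CL^{-1}q_{2L}$. Both asserted inequalities follow, the second by summing over the scales. In particular,
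\begin{equation}\label{scales}
\big|\Gamma_{L'}-\Gamma_L-(q_{L'}-q_L)\big|\le2C_0L^{-1}q_{L'},\qquad L\le L' .
\end{equation}

Suppose the last claim fails. Then there are $L_i\to\infty$ and $\xi_i$ with $q_{L_i}(\xi_i)=1$ and $\Gamma_{L_i}(\xi_i)\to0$. Since $|\xi_i|\le1$, we may assume $\xi_i\to\xi$. For each $L$ we have $q_L(\xi)\le1$ and, by \eqref{scales},
$$
\Gamma_L(\xi)+1-q_L(\xi)\le2C_0/L .
$$
So $q_L(\xi)\to1$ and $\Gamma_L(\xi)\to0$. In particular $\xi\ne0$ and $\is\xi{Z_0}\in L^2$. Moreover
$$
\Var\sum_{k=1}^n\is\xi{V_k^L}=n\Gamma_L(\xi)-\sum_j\min(|j|,n)\,c_j^L(\xi)\le n\Gamma_L(\xi)+C_0 .
$$
Letting $L\to\infty$ we see that $\Var\sum_{k\le n}\is\xi{Z_k}\le C_0$ for all $n$. By \eqref{cobound}, $\xi$ is degenerate.
\end{proof}

\section{The Limit Theorem}

Put $\kappa=\eps/200$. Given $n$, let $L_*$ be the largest power of two with $L_*^{\beta+1}\le n^{1/4}$, and define
$$
\psi_n(\xi)=\E\big[1-e^{i\is\xi{Z_0}};\ \ell_0>L_*\big]-i\is\xi{\E V_0^{L_*}}+\tfrac12\Gamma_{L_*}(\xi).
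$$
We may assume throughout that $n$ is large. The first result does not require the absence of degenerate vectors.

\begin{prop}\label{prop:cf}
If $w(\xi)\le n^{\kappa-1}$, then
$$\big|\E e^{i\is\xi{S_n}}-e^{-n\psi_n(\xi)}\big|\le Cn^{-\kappa}.$$
The same holds with $S_n+R_n'$ in place of $S_n$, if $\sup_n\E|R_n'|^\eps<\infty$.
\end{prop}

\begin{proof}
Write $w=w(\xi)$, $\zeta_k=e^{i\is\xi{Z_k}}-1$, $v_k=\is\xi{V_k^{L_*}}$, and put
$$
M=\lceil n^\kappa\rceil,\qquad \mathfrak e=n^{-8\kappa}w .
$$
The choice of the parameters gives
\begin{equation}\label{small}
|v_k|\le Cn^{-1/5},\qquad L_*^{-b/6}\le Cn^{-8\kappa},\qquad w^{3/2}\le \mathfrak e,\qquad M^{-b/3}\le n^{-6}.
\end{equation}
In particular $q_{L_*}(\xi)\le w$. Since $|\zeta_k|\le2g_k$, we have $\E|\zeta_k|\le2w^{1/2}$ and $\E|\zeta_j\zeta_k|\le4w$. Summing \eqref{pair} over $L\ge L_*$ we get, for $j\ne k$,
\begin{equation}\label{long}
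\E\big[|\zeta_j\zeta_k|;\ \max(\ell_j,\ell_k)>L_*\big]\le C\mathfrak e,\qquad \E\big[|\zeta_k|;\ \ell_k>L_*\big]\le Cn^{-8\kappa}w^{1/2}.
\end{equation}
It follows that for distinct $h,j,k$
\begin{equation}\label{triple}
\E|\zeta_h\zeta_j\zeta_k|\le C\mathfrak e .
\end{equation}
Indeed, if one of the three blocks is longer than $L_*$, use \eqref{long}. Otherwise one factor is at most $Cn^{-1/5}$.

Let $\Pi_k=\prod_{j=1}^k(1+\zeta_j)$ and $\phi_k=\E\Pi_k$. Then $|\Pi_k|=1$ and $|\phi_k-\phi_{k-1}|\le2w^{1/2}$. For $2M\le k\le n$ write
$$
\Pi_k-\Pi_{k-1}=\zeta_k\Pi_{k-M}+\sum_{k-M<j<k}\zeta_k\zeta_j\Pi_{j-1}.
$$
By \eqref{triple}, replacing each $\Pi_{j-1}$ by $\Pi_{k-2M}$ changes the expectation by $O(M^2\mathfrak e)$. Lemma \ref{lem:mix} then gives
\begin{equation}\label{step}
\phi_k-\phi_{k-1}=\E\zeta_0\cdot\phi_{k-M}+\sum_{j=1}^{M-1}\E[\zeta_0\zeta_j]\,\phi_{k-2M}+O(M^2\mathfrak e+Mn^{-5}).
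\end{equation}
In particular $\phi_k-\phi_{k-1}=\E\zeta_0\cdot\phi_{k-1}+O(Mw+Mn^{-5})$. Summing this we find, for $k\ge3M$,
$$
\phi_{k-1}-\phi_{k-M}=(M-1)\,\E\zeta_0\cdot\phi_{k-1}+O(M^2w+M^2n^{-5}).
$$
Insert this into \eqref{step}, and replace $\phi_{k-2M}$ by $\phi_{k-1}$ at the cost $O(M^2w^{3/2})$. The result is
$$
\phi_k=(1+\lambda)\phi_{k-1}+O(M^2\mathfrak e+n^{-4}),\qquad \lambda=\E\zeta_0+\sum_{j=1}^{M-1}\Cov(\zeta_0,\zeta_j).
$$

By Taylor's formula, \eqref{small} and \eqref{long},
\begin{gather*}
\E\zeta_0=\E[\zeta_0;\ell_0>L_*]+i\E v_0-\tfrac12\E v_0^2+O(\mathfrak e),\\
(\E\zeta_0)^2=-(\E v_0)^2+O(\mathfrak e),\qquad \E\zeta_0\zeta_j=-\E v_0v_j+O(\mathfrak e)\quad(j\ne0).
\end{gather*}
Also $\sum_{|j|\ge M}|c_j^{L_*}(\xi)|\le C\mathfrak e$ by \eqref{cj}. Since $\lambda=\E\zeta_0+O(Mw)$, we obtain
$$
\log(1+\lambda)=\lambda-\tfrac12(\E\zeta_0)^2+O(Mw^{3/2})=-\psi_n(\xi)+O(M\mathfrak e).
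$$
Thus $|\phi_k-e^{-\psi_n(\xi)}\phi_{k-1}|\le C(M^2\mathfrak e+n^{-4})$ for $3M\le k\le n$. For smaller $k$ this difference is $O(w^{1/2})$. As $\operatorname{Re}\psi_n\ge0$, the errors simply add up:
$$
|\phi_n-e^{-n\psi_n(\xi)}|\le C\big(nM^2\mathfrak e+n^{-3}+Mw^{1/2}\big)\le Cn^{-\kappa}.
$$
Finally, by \eqref{cobound}, the terms $R_n-R_0$ and $R_n'$ change the characteristic function by at most $C|\xi|^{\eps/7}\le Cn^{-\kappa}$.
\end{proof}

The exponent $\psi_n$ still depends on $n$, through the covariances in $\Gamma_{L_*}$. At scale $L$ they contribute $\Delta_L$, which may have either sign. We imitate this contribution by two changes of the jumps, both preserving the mean. Splitting some jumps in halves lowers the variance, and adding rare Gaussian jumps raises it. Put
$$
\omega=8(\beta+1),\qquad \delta=1/(32\omega).
$$

\begin{prop}\label{prop:law}
Suppose there is no degenerate vector. Then there is an infinitely divisible law with characteristic function $e^{-\psi}$, Gaussian covariance form $\Sigma$, L\'evy measure $\Lambda$ and a finite moment of order $\eps/7$, such that
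\begin{gather}
\Sigma(\xi)+\int\min\big(1,\is\xi y^2\big)\Lambda(dy)\ge c\,w(\xi)\quad\text{for some $c>0$ and all }\xi,\label{spread}\\
|\psi(\xi)-\psi_n(\xi)|\le C\big(n^{-8\delta}w(\xi)+n^{-2}\big)\quad\text{if }w(\xi)\le n^{\kappa-1}.\label{close}
\end{gather}
\end{prop}

\begin{proof}
With the constants of Lemma \ref{lem:var} put $C_1=C_0/c_0$. Fix $L_1\ge4C_1$ such that $\Gamma_{L_1}\ge c_0q_{L_1}$. For $L\ge L_1$ put
$$
\tilde q_L=\Gamma_{L_1}+q_L-q_{L_1},\qquad \Theta_L=\Delta_L+C_1L^{-1}\tilde q_{2L},\qquad p_L=4C_1/L\le1 .
$$
Then $c_0q_L\le\tilde q_L\le Cq_L$, and hence $0\le\Theta_L\le CL^{-1}q_{2L}$. Let $\Sigma=(1-2C_1/L_1)\Gamma_{L_1}$ and
\begin{align*}
\psi(\xi)={}&\tfrac12\Sigma(\xi)-i\is\xi{\E V_0^{L_1}}+\sum_{L\ge L_1}L^{-\omega}\Big(1-e^{-L^\omega\Theta_L(\xi)/2}\Big)\\
&+\sum_{L\ge L_1}\E\Big[(1-p_L)\big(1-e^{i\is\xi{Z_0}}\big)+2p_L\big(1-e^{i\is\xi{Z_0}/2}\big);\ L<\ell_0\le2L\Big].
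\end{align*}
This is the exponent of a Gaussian law convolved with a compound Poisson law. The moment of order $\eps/7$ is finite by \eqref{cobound} and because $\Theta_L(\xi)\le CL^{2\beta+2}|\xi|^2$. Inequality \eqref{spread} follows from $\Sigma\ge\frac12c_0q_{L_1}$ and
$$(1-p)\min(1,t^2)+2p\min(1,t^2/4)\ge\tfrac12\min(1,t^2).$$

Let $w=w(\xi)\le n^{\kappa-1}$. The integrand in the last sum equals
$$
1-e^{i\is\xi{Z_0}}+p_L\big(1-e^{i\is\xi{Z_0}/2}\big)^2 .
$$
So the terms of that sum with $L\ge L_*$ add up to the first term of $\psi_n$, with an error $O(w/L_*)$. The terms of the first sum with $L\ge L_*$ add up to at most $2L_*^{-\omega}\le Cn^{-2}$.

For $L<L_*$ we have $\Theta_L(\xi)\le Cw/L$. The $L$-th term of the first sum then differs from $\frac12\Theta_L(\xi)$ by at most
$$
CL^{-1}w\min(1,L^\omega w)\le CL^{-1/2}w^{1+1/(2\omega)}\le CL^{-1/2}n^{-8\delta}w ,
$$
which is summable in $L$. Expand the terms of the last sum with $L<L_*$ to second order. By \eqref{small} the total error is $O(n^{-1/5}w)$. The linear terms, together with $-i\is\xi{\E V_0^{L_1}}$, give $-i\is\xi{\E V_0^{L_*}}$. The quadratic terms of $\psi$ collected so far are one half of
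$$
\Sigma+\sum_{L_1\le L<L_*}\Big[\Big(1-\frac{2C_1}L\Big)(q_{2L}-q_L)+\Theta_L\Big]=\Gamma_{L_*}-\frac{2C_1}{L_*}\,\tilde q_{L_*}.
$$
This identity comes from the definition of $\Delta_L$ and from
$$
\sum_{L_1\le L<L_*}\frac{\tilde q_{2L}}L=\frac2{L_1}\Gamma_{L_1}+\sum_{L_1\le L<L_*}\frac2L(q_{2L}-q_L)-\frac2{L_*}\tilde q_{L_*}.
$$
Since $\tilde q_{L_*}(\xi)\le Cw$ and $L_*^{-1}\le Cn^{-8\delta}$, we obtain \eqref{close}.
\end{proof}

We shall use the following concentration inequality of Le Cam and Esseen \cite[Chapter III]{Pe}. If $T$ is real and infinitely divisible, with Gaussian variance $\sigma^2$ and L\'evy measure $\Lambda'$, then for an absolute constant $C$
\begin{equation}\label{esseen}
\sup_t\P[t\le T\le t+1]\le C\Big(\sigma^2+\int\min(1,y^2)\Lambda'(dy)\Big)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_n$ have characteristic function $e^{-n\psi}$. Since $4\delta\le\kappa$, Propositions \ref{prop:cf} and \ref{prop:law} give
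\begin{equation}\label{cf}
\big|\E e^{i\is\xi{S_n}}-\E e^{i\is\xi{T_n}}\big|\le Cn^{-4\delta}\qquad\text{if }w(\xi)\le n^{4\delta-1}.
\end{equation}
Let $P$ be defined by the inequalities $\is{u_j}y\le t_j$, $j\le N$, some of which may be strict. We may rescale each of them so that $w(u_j)=n^{3\delta-1}$; in particular $|u_j|\le1$. Put $\mathbf S=(\is{u_j}{S_n})_{j\le N}$ and $\mathbf T=(\is{u_j}{T_n})_{j\le N}$. The function $\sqrt w$ is subadditive, and $w(s\xi)\le w(\xi)$ for $|s|\le1$. Hence, for $n$ large in terms of $N$, \eqref{cf} shows that the characteristic functions of $\mathbf S$ and $\mathbf T$ differ by at most $Cn^{-4\delta}$ on $[-1,1]^N$.

Let $\mathbf U$ be an independent vector whose characteristic function is smooth and supported in $[-1,1]^N$. We have $\E|S_n|^{\eps/7}+\E|T_n|^{\eps/7}\le Cn$. So $\mathbf S+\mathbf U$ and $\mathbf T+\mathbf U$ lie in the cube $[-n^{14/\eps},n^{14/\eps}]^N$ except with probability $O(1/n)$. For every box inside this cube, the Fourier transform of its indicator has $L^1([-1,1]^N)$ norm at most $C_N(\log n)^N$. By Fourier inversion, the distribution functions of $\mathbf S+\mathbf U$ and $\mathbf T+\mathbf U$ therefore differ by at most $C_Nn^{-\delta}$.

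Let $h=n^{\delta/2}$. Then $\P[|\mathbf U|\ge h]\le C_Nn^{-\delta}$. By \eqref{spread} and \eqref{esseen}, each coordinate of $\mathbf T$ falls in a given interval of length $4h$ with probability at most $Chn^{-3\delta/2}=Cn^{-\delta}$. Consequently
$$
\P[S_n\in P]\le\P[\mathbf T_j\le t_j+2h\text{ for all }j]+C_Nn^{-\delta}\le\P[T_n\in P]+C_Nn^{-\delta}.
$$
The reverse inequality is obtained in the same way with $t_j-2h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The distribution functions of $G_nS_n-d_n$ and $G_nT_n-d_n$ are probabilities of polyhedra with a bounded number of faces. This gives (a). In (b), $(T_n-d_n)/\sqrt n$ is tight along a subsequence. By \eqref{esseen}, $\int\min(n,y^2)\Lambda(dy)$ is bounded along it. So $T_1$ has finite variance, which is positive by \eqref{spread}. Now apply (a).
\end{proof}

\section{Limit theorems for random recursions}

Assume \eqref{geom}, and let $(X_k)_{k\in\Z}$ be the stationary chain. Write $X_k'=X_k^{X'}$ for $k\ge0$, so that $(X_k')$ is a stationary chain independent of $(X_j)_{j\le0}$. For a small $\eps\in(0,1]$ and a new $\rho<1$, Jensen's inequality gives
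\begin{equation}\label{couple}
\E|X|^\eps<\infty,\qquad \E|X_k-X_k'|^\eps\le C\rho^k,\qquad \E|X_k^x-X_k'|^\eps\le C\rho^k(1+|x|^\eps).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rec}(a)]
Let $\eps'=\eps/(2p+2)$. By \eqref{couple} and the Cauchy--Schwarz inequality, $\E|f(X)|^{\eps'}<\infty$, and the $\eps'$-th moments of $f(X_k)-f(X_k')$ and $f(X_k^x)-f(X_k')$ decay exponentially. For $Y_k=f(X_k)$ the left side of \eqref{dep} is at most $\sum_{k\ge m}\E\min(2,|f(X_k)-f(X_k')|)$. So $(Y_k)$ is rapidly decorrelating. The sums started at $x$ differ from $S_n$ by vectors with bounded $\eps'$-th moments. Proposition \ref{prop:cf} allows such a perturbation, and the rest of the proof of Theorem \ref{thm:main} is unchanged.
\end{proof}

From now on $Y_k=X_k$. Let $\sigma$ be the first cut in $[0,\infty)$ and $Z^+=X_1+\dots+X_\sigma$. Every site belongs to exactly one block. By stationarity, the expected sum of a stationary quantity over the block of $0$ is therefore its expected value at a single site. Telescoping along the block, we get for bounded $\varphi$ with $\varphi(0)=0$
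\begin{equation}\label{transport}
\E\varphi(Z_0)=\E\big[\varphi(X_0+Z^+)-\varphi(Z^+)\big].
\end{equation}
Let $\Xi(u)$ be the sum of $|X_k|\1_{\{|X_k|\le u\}}$ over the block of $0$.

\begin{lem}\label{lem:tail}
For $t\ge1$ and $u>0$,
$$
\P[\Xi(u)>2t]\le Ct^{-3}+Cut^{-4}\,\E[|X|^3;|X|\le u].
$$
Consequently
\begin{equation}\label{tail}
\P[|Z_0|>2t]\le Ct^{-3}+C\,\E\min(1,|X|/t)^3,
\end{equation}
and $\E|X|^s<\infty$ implies $\E|Z_0|^s<\infty$ for $s<3$.
\end{lem}

\begin{proof}
Let $m=\lfloor t^{\eps/2}\rfloor$. By \eqref{size}, $\P[\ell_0>m]\le Ct^{-3}$. In a block of length at most $m$, the values with $|X_k|\le\sqrt t$ contribute at most $t$. Counting the blocks that end in $(m,2m]$, we get
$$
m\,\P[\Xi(u)>2t,\ \ell_0\le m]\le t^{-4}\,\E\Big(\sum_{k=1}^{2m}|X_k|\1_{\{\sqrt t<|X_k|\le u\}}\Big)^4 .
$$
For $i\ge0$ let $H_i=\{y:\ |y|>\sqrt t,\ 2^{-i-1}u<|y|\le2^{-i}u\}$, and let $N_i$ be the number of $k\in[1,2m]$ with $X_k\in H_i$. For $y\in H_i$, \eqref{couple} gives
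$$
\sum_{k=0}^{2m}\P[X_k^y\in H_i]\le\sum_{k=0}^{2m}\Big(\P\big[|X_k^y-X_k'|>\tfrac{|y|}4\big]+\P\big[|X|>\tfrac{|y|}4\big]\Big)\le C+Cmt^{-\eps/2}\le C .
$$
By the Markov property, $\E N_i^4\le C\E N_i=2Cm\,\nu(H_i)$. H\"older's inequality now gives
$$
\E\Big(\sum_i2^{-i}uN_i\Big)^4\le Cu^4\sum_i2^{-3i}\E N_i^4\le Cmu\,\E[|X|^3;|X|\le u].
$$
This proves the first claim. The block of $0$ contains a value with $|X_k|>t$ with probability at most $\P[|X|>t]$. Taking $u=t$ we get \eqref{tail}, and integration gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}(b)--(d)]
As in part (a), Proposition \ref{prop:cf} applies to $S_n^x$.

\medskip

\noindent\textsc{Part (b).} By Lemma \ref{lem:tail}, $Z_0\in L^2$, and $\E Z_0=\E X$. Hence $w(\xi)\le C|\xi|^2$. By \eqref{scales}, $\Gamma_L$ converges to a nonnegative form $\Gamma$. Therefore
$$n\psi_n(\xi/\sqrt n)=-i\sqrt n\is\xi{\E X}+\tfrac12\Gamma(\xi)+o(1),$$
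and Proposition \ref{prop:cf} gives the claim.

\medskip

\noindent\textsc{Part (c).} Choose $s\in(\alpha/2,\min(\alpha,1))$ and $\tau>0$ with $2s-2\tau>\alpha$. Take $\beta$ so large that $b\tau\ge6$. Put $\tilde\psi(\xi)=1-\E e^{i\is\xi{Z_0}}$. We first show that, for $\eta$ small and locally uniformly in $\xi$,
\begin{equation}\label{cp}
\E e^{i\is\xi{S_n^x}/a_n}-e^{-n\tilde\psi(\xi/a_n)}\to0 .
\end{equation}
Let $\xi_n=\xi/a_n$. By Lemma \ref{lem:tail}, $Z_0$ has all moments of order less than $\alpha$. So for any $\tau'>0$ we have $w(\xi_n)\le n^{\tau'-1}$ for large $n$, provided $\eta$ is small. Take $\tau'\le\kappa$. By Taylor's formula, Lemma \ref{lem:var} and \eqref{scales}, for every $L\le L_*$,
$$
|\psi_n(\xi_n)-\tilde\psi(\xi_n)|\le C\big(n^{-1/5}+L^{-1}\big)w(\xi_n)+CL^{2\beta+2}|\xi_n|^2 .
$$
Take $L$ of order $n^{2\tau'}$. Since $2/\alpha>1$, the right side is $o(1/n)$ if $\tau'$ and $\eta$ are small. Now \eqref{cp} follows from Proposition \ref{prop:cf}.

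It remains to compare $\tilde\psi$ with $\chi$. Let $r=|\xi|$ be small, and realize $W$ as $\sum_{k\ge1}(X_k-X_k')$. By \eqref{transport},
$$
|\tilde\psi(\xi)-\chi(\xi)|\le4\,\E\big[\min(1,r|X_0|)\min(1,r|Z^+-W|)\big].
$$
Put $m=\lceil r^{-\tau}\rceil$ and $m'=\lfloor r^{-\tau/(2\beta)}\rfloor$. By Lemma \ref{lem:gap} and \eqref{couple}, outside an event of probability $O(r^2)$ we have $\sigma\le m$ and $\sum_{k>m'}|X_k-X_k'|\le r$. There are two cases.

If $|X_0|>r^{-\tau}$, the site $0$ covers $0,\dots,m'$. Then $\sigma>m'$ and $|Z^+-W|\le\sum_{k=1}^m|X_k'|+r$. This bound is independent of $X_0$, so the contribution is at most $Cr^s\cdot mr^s$.

If $|X_0|\le r^{-\tau}$, we use $|Z^+-W|\le2\sum_{k=1}^m(|X_k|+|X_k'|)+r$. The contribution is at most $Cr^{1-\tau}\cdot mr^s$.

Altogether $|\tilde\psi(\xi)-\chi(\xi)|\le Cr^{2s-2\tau}$. At $\xi_n$ this is $o(1/n)$ for small $\eta$, which proves (c).

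\medskip

\noindent\textsc{Part (d).} Here $a_n=n^{1/\alpha+o(1)}$, so \eqref{cp} holds. By \eqref{tail} and Karamata's theorem, $\P[|Z_0|>t]\le C\P[|X|>t]$ for large $t$. It suffices to show that $n\E\varphi(Z_0/a_n)$ converges for every bounded Lipschitz $\varphi$ vanishing near $0$. Indeed, the limit is then a L\'evy measure, homogeneous of degree $-\alpha$ because $a_n$ is regularly varying. The tail bound excludes a Gaussian part. So the compound Poisson laws in \eqref{cp} converge, after centering, to an $\alpha$-stable law \cite{MS}.

For $v>0$ let $h(y)=y\min\big(1,(2|y|/v-1)^+\big)$, and let $Z^h$ be the sum of $h(X_k/a_n)$ over the block of $0$. Then $|Z_0/a_n-Z^h|\le\Xi(va_n)/a_n$. Split according to whether this exceeds a small number $t$. Lemma \ref{lem:tail} and Karamata's theorem give
$$
\limsup_n\,n\big|\E\varphi(Z_0/a_n)-\E\varphi(Z^h)\big|\le Ct^{-4}v^{4-\alpha}+Ct .
$$
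Letting $v\to0$ and then $t\to0$, we see that it is enough to prove the convergence of $n\E\varphi(Z^h)$ for fixed $v$. As in \eqref{transport}, this quantity equals
$$
n\,\E\Big[\varphi\Big(\sum_{k=0}^\sigma h(X_k/a_n)\Big)-\varphi\Big(\sum_{k=1}^\sigma h(X_k/a_n)\Big)\Big].
$$
The integrand vanishes unless $|X_0|>va_n/2$, and in that case $\sigma$ exceeds any fixed $k_0$ once $n$ is large. Let $m=\lfloor a_n^{\eps/2}\rfloor$. Then $n\P[\sigma>m]\to0$. By \eqref{couple}, for $|y|\le R$,
$$
\P\Big[\max_{k_0<k\le m}|X_k^{a_ny}|>va_n/2\Big]\le C_v(1+R)\rho^{k_0}+o(1).
$$
So replacing $\sigma$ by $k_0$ costs, in the limit, at most $CR^{-\alpha}+C_v(1+R)\rho^{k_0}$. This is small if first $R$ and then $k_0$ is large.

Finally, by \eqref{geom} the laws of $t^{-1}\Phi_1(ty)$ are equicontinuous in $y$, so they converge locally uniformly. By induction the same is true for the laws of $(t^{-1}X_k^{ty})_{k\le k_0}$, and the limits are continuous in $y$. Regular variation of $X_0$ now gives convergence with $k_0$ in place of $\sigma$.
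\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aff}]
By \eqref{geom}, $\E\|A_n\cdots A_1\|^\gamma\le C\rho^n$. Hence $\E\|Q\|^\gamma<\infty$, and for $s<\gamma$, $\E|B|^s<\infty$ implies $\E|X|^s<\infty$. We claim that also
\begin{equation}\label{QB}
\E|QB|^s<\infty\quad\Longrightarrow\quad\E|B|^s<\infty .
\end{equation}
Let $E$ be the subspace of those $y$ for which $Qy$ is almost surely a constant $Q_0y$. Write $Q=I+Q'A_1$, where $Q'$ is a copy of $Q$ independent of $A_1$. Conditioning on $A_1$ shows that, almost surely, $A_1E\subset E$ and $Q_0(I-A_1)=I$ on $E$. So $Q_0$ maps $E$ onto $E$ and is injective. Thus $\P[Qy\ne0]>0$ for every $y\ne0$. By compactness $\E|Qy|^s\ge c|y|^s$, which gives \eqref{QB}.

Suppose that $0<\alpha'\le\alpha$ and $\E|B|^s<\infty$ for all $s<\alpha'$. Take $s$ slightly larger than $\alpha'/2$, with $s<\min(\alpha',1)$ and $2s<\gamma$. By H\"older's inequality we can also ensure $\E[\|A_1\|^s|B_1|^s]<\infty$. In the present case $W=(Q-I)(X_0-X')$. Removing $X'$ from the definition of $\chi$ costs $O(|\xi|^{2s})$, so
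$$
\chi(\xi)=\E e^{i\is\xi{(Q-I)X_0}}-\E e^{i\is\xi{QX_0}}+O(|\xi|^{2s}).
$$
Now $X_0=A_0X_{-1}+B_0$, and $QA_0X_{-1}$ has the law of $(Q-I)X_0$. Therefore
$$
\chi(\xi)=\E\Big[e^{i\is\xi{QA_0X_{-1}}}\big(1-e^{i\is\xi{QB_0}}\big)\Big]+O(|\xi|^{2s})=1-\E e^{i\is\xi{QB}}+O(|\xi|^{2s}).
$$
Moreover $|1-\E e^{i\is\xi{QB}}|^2=O(|\xi|^{2s})$. By Theorem \ref{thm:rec}(c) there is thus $\eta>0$ such that, for all $a_n\ge n^{1/\alpha'-\eta}$ and locally uniformly in $\xi$,
\begin{equation}\label{iid}
\E e^{i\is\xi{S_n^x}/a_n}-\big(\E e^{i\is\xi{QB}/a_n}\big)^n\to0 .
\end{equation}

If $QB$ is regularly varying with index $\alpha$, then by \eqref{QB} we may take $\alpha'=\alpha$. The convergence follows from \eqref{iid} and the theorem for independent summands \cite{MS}.

Conversely, let $a_n^{-1}S_n^x-d_n$ converge to a nonconstant $\alpha$-stable law. Choose $u$ such that the projection of the limit on $u$ is nonconstant. Since $a_n\to\infty$, $u$ is not degenerate. By Theorem \ref{thm:rec}(a), applied to $f=\is u\cdot$, the sequence $a_n$ also normalizes sums of i.i.d.\ variables with this limit. Hence $a_n=n^{1/\alpha+o(1)}$.

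Suppose that $\alpha'=\sup\{s:\E|B|^s<\infty\}$ is less than $\alpha$. It is positive by \eqref{geom}. Choose $\alpha''\in(\alpha',\alpha)$ so close to $\alpha'$ that \eqref{iid} holds for the sequence $n^{1/\alpha''}$. This sequence grows faster than $a_n$. So the first term in \eqref{iid}, and hence the second, tends to $1$ in modulus, locally uniformly. This yields $\P[|QB|>t]=O(t^{-\alpha''})$, which contradicts \eqref{QB} and the definition of $\alpha'$.

Thus \eqref{iid} holds for the given sequence $a_n$. So $QB$ belongs to the domain of attraction of the limit law, and it is regularly varying with index $\alpha$ \cite{MS}.
\end{proof}

\end{document}
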